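\documentclass[a4paper,leqno]{article}
\usepackage[a4paper,centering,vscale=0.77,hscale=0.77]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cL}{\mathscr{L}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global well posedness and of ergodic results for the nonlinear Schr\"odinger equation with superlinear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
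Brze\'zniak, Ferrario, Maurelli and Zanella showed that a suitable multiplicative noise makes the Schr\"odinger equation on $\mathbb T^d$ with nonlinearity $|u|^{2\sigma}u$ globally well posed in $H^s$, for all $\sigma\in\mathbb N$ and $s>\frac d2$. We prove their theorem with one Picard iteration and one application of the It\^o formula, without any compactness argument. If the cut-off in the iteration is applied frequency by frequency, the same construction yields their theorem on the existence of invariant measures. Their stability theorem follows from an explicit formula for the norm of the solution.
\end{abstract}

\tableofcontents

\section{Introduction}

The nonlinear Schr\"odinger equation describes dispersive waves whose amplitude may become infinite in finite time. This article concerns its stochastic version on the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge1$,
\begin{equation}\label{NLS}
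\df u+\big[\im\Delta u+\im\alpha|u|^{2\sigma}u\big]\,\df t=\phi(u)\,\df W,\qquad u(0)=x\in H^s(\mathbb T^d),
\end{equation}
where $\alpha\in\mathbb C$, $\sigma\in\mathbb N$, $s>\frac d2$ and $W$ is a real Brownian motion.

The main theorem of Brze\'zniak, Ferrario, Maurelli and Zanella \cite{BFMZ} gives a condition on $\phi$ under which \eqref{NLS} has a unique global solution for every $x$. Two companion theorems give, under stronger conditions, an invariant measure and the exponential stability of the zero solution. Our purpose is to prove these three theorems by simpler means. We first recall the background.

\subsection{Existence of global solutions}

For $\phi=0$, local solvability in $H^s$ is classical, because $H^s$ is an algebra; see \cite{Caz}. Global solvability may fail, see for instance \cite{OT} for the focusing quintic equation on the circle.

The global solution of \eqref{NLS} is obtained in \cite{BFMZ} as a limit of Galerkin approximations. Bounds in probability in $H^s$ and in a space of H\"older paths give tightness in a non-metrizable path space. The Jakubowski--Skorokhod theorem and an identification of the limit then produce a martingale solution. Continuity in $H^s$ is proved separately, pathwise uniqueness is proved through a resolvent regularization, and a Yamada--Watanabe theorem gives the strong solution.

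\subsection{No blow-up by noise}

The mechanism is that of Khasminskii's test \cite{Kha}: for a strong radial noise, the It\^o correction in the equation for the logarithm of the norm is negative and absorbs the drift. See \cite{AMR} for ordinary differential equations, and Tang and Wang \cite{TW} and Bagnara, Maurelli and Xu \cite{BMX} for partial differential equations.

Combining this test with a local fixed point argument is also a known strategy. It was used for beam equations by Brze\'zniak, Maslowski and Seidler \cite{BMS}. The closest instance is the recent work of Brze\'zniak, Zhang and Zhou \cite{BZZ} on the Navier--Stokes equations with superlinear noise, where tightness is replaced by the construction of a maximal local solution. Such arguments produce a mild solution, and a further step is needed before the It\^o formula can be applied to it.

\subsection{Long-time behavior of the solution}

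For the Navier--Stokes equations, parabolic smoothing allows one to apply the Krylov--Bogoliubov method in the norm topology \cite{BFZ26}. Equation \eqref{NLS} has no smoothing, and bounds in $H^s$ give compactness only in weaker topologies. In \cite{BFMZ} this is dealt with by a second passage to the limit, along stationary Galerkin solutions. Another route is the weak topology version of the Krylov--Bogoliubov method, due to Maslowski and Seidler \cite{MS}. Its cost lies in proving continuity with respect to weakly convergent initial data. For a damped Schr\"odinger equation this is done in \cite{BFZ24}, again by compactness of laws on path space.

\subsection{Main results}

We prove the three theorems of \cite{BFMZ} under the same assumptions, some of which turn out to be unnecessary. The proofs rest on three observations.

First, the unknown $v(t)=e^{\im t\Delta}u(t)$ has the same norm as $u(t)$ and solves an It\^o equation in $H^s$ that contains no unbounded operator. This change of unknown is the interaction picture, known for stochastic equations as the method of the moving frame \cite{FTT}. After it, the finite-dimensional proof of Khasminskii's test applies as it stands, with the Lyapunov functions of \cite{BMX,BFMZ}. Existence, continuity and uniqueness come out together, on the given probability space. None of the steps listed in Section 1.1 is needed, nor is any regularization of the solution.

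Second, the cut-off can be chosen both Lipschitz in $H^s$ and continuous in $L^2$. Every Picard iterate is then $L^2$-continuous in the initial datum, and so is their uniform limit. This supplies the continuity required by the method of \cite{MS}. Our cut-off is a Lipschitz relative of the simultaneously continuous retractions of Benyamini; see \cite{KL} and the references there. It is also a frequency analogue of the cut-off by the norm of the past trajectory used by de Bouard and Debussche \cite{dBD}. We do not know of an earlier use of it for this purpose.

Third, when $\phi(u)=f(u)u$, the square of the norm solves a scalar linear equation, and stability can be read off from its exponential solution.

We use the local Lipschitz assumption (H4) throughout, as do the three main theorems of \cite{BFMZ}. That paper also has intermediate results on martingale solutions without (H4), which we neither use nor reprove.

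Section \ref{sec2} contains the assumptions and the statements. Section \ref{sec3} contains the whole proof of global well posedness, and Section \ref{sec4} the proofs of the ergodic results.

\section{Mathematical setting, assumptions and main results}\label{sec2}

Let $\widehat u(k)$, $k\in\mathbb Z^d$, be the coefficients of $u$ in the orthonormal Fourier basis $(e_k)$ of $L^2=L^2(\mathbb T^d;\mathbb C)$. For $q\in\mathbb R$, the space $H^q$ has scalar product
\[
(u,w)_q=\sum_k\langle k\rangle^{2q}\,\widehat u(k)\overline{\widehat w(k)},\qquad \langle k\rangle=(1+|k|^2)^{1/2},
\]
and norm $\|\cdot\|_q$. We fix
\[
\alpha\in\mathbb C,\qquad \sigma\in\mathbb N,\qquad s>s'>\tfrac d2 ,
\]
and \emph{omit the index when $q=s$}. For stochastic calculus, $H^s$ is regarded as a real Hilbert space with scalar product $\Re(\cdot,\cdot)$.

\subsection{The linear operator}

Put $A=-\Delta$ and $S(t)=e^{\im tA}$. The operator $S(t)$ multiplies $\widehat u(k)$ by $e^{\im t|k|^2}$, so $S$ is a strongly continuous unitary group on every $H^q$.

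\subsection{The nonlinear operator}

Put $F(u)=|u|^{2\sigma}u$ and $G=-\im\alpha F$. We recall the classical product estimate (see \cite{BOZ}): for $q>0$,
\begin{equation}\label{Moser}
\|uw\|_q\le C_q\big(\|u\|_{L^\infty}\|w\|_q+\|u\|_q\|w\|_{L^\infty}\big),\qquad u,w\in H^q\cap L^\infty .
\end{equation}

\begin{lemma}\label{lemF}
For $q>\frac d2$, the map $F:H^q\to H^q$ is Lipschitz on balls. Moreover, there is a constant $K$ such that
\begin{equation}\label{K}
\|F(u)\|\le K\|u\|_{L^\infty}^{2\sigma}\|u\|,\qquad u\in H^s .
\end{equation}
\end{lemma}

\begin{proof}
We have $F(u)=u^{\sigma+1}\bar u^{\sigma}$, and conjugation preserves all the norms involved. Estimate \eqref{K} follows from \eqref{Moser} by induction on the number of factors. Since $H^q\subset L^\infty$, \eqref{Moser} also gives $\|uw\|_q\le C\|u\|_q\|w\|_q$. Changing one factor at a time, we get $\|F(u)-F(w)\|_q\le C(\|u\|_q+\|w\|_q)^{2\sigma}\|u-w\|_q$.
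\end{proof}

From now on $K$ is any constant for which \eqref{K} holds.

\subsection{The stochastic forcing term}

We list the assumptions of \cite{BFMZ}, with the same labels. For $p\in[0,1)$ and $u\in H^s\setminus\{0\}$, set
\[
\Lambda_p(u)=|\alpha|K\|u\|_{L^\infty}^{2\sigma}+\frac12\,\frac{\|\phi(u)\|^2}{\|u\|^2}-\frac{2-p}{2}\,\frac{[\Re(u,\phi(u))]^2}{\|u\|^4}.
\]
\begin{description}
\item[(H1)] $W$ is a real Brownian motion on a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),\Prob)$ with complete, right-continuous filtration.
\item[(H2)] $\phi$ is bounded on balls as a map $H^s\to H^s$. It is continuous and bounded on balls as a map $H^{s'}\to H^{-s-1}$.
\item[(H3)] For each $n$, the projection of $\phi$ onto $\operatorname{span}\{e_k:|k|\le n\}$ is locally Lipschitz on that space.
\item[(H4)] $\phi:H^s\to H^s$ is Lipschitz on balls. Equivalently, $\|\phi(u)-\phi(w)\|\le\psi(\|u\|,\|w\|)\|u-w\|$ for a measurable, locally bounded $\psi$.
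\item[(H5)] For some $r>1$ and $B\in\mathbb R$, we have $\Lambda_0(u)\le B$ whenever $\|u\|\ge r$.
\end{description}
The ergodic results use two stronger forms of (H5).
\begin{description}
\item[(H5$'$)] For some $p\in(0,1)$, $r>1$ and $B<0$, we have $\Lambda_p(u)\le B$ whenever $\|u\|\ge r$.
\item[(H5$''$)] $\phi(u)=f(u)u$ with $f:H^s\to\mathbb C$, and for some $p\in(0,1)$ and $B<0$,
\[
|\alpha|K\|u\|_{L^\infty}^{2\sigma}+\tfrac12|f(u)|^2-\tfrac{2-p}2[\Re f(u)]^2\le B,\qquad u\in H^s .
\]
\end{description}
The left side of the last inequality is $\Lambda_p(u)$ for $u\neq0$, and $\Lambda_0\le\Lambda_p$. Hence (H5$''$) implies (H5$'$), which implies (H5). An example from \cite{BFMZ} satisfying all these conditions on $\phi$ is $\phi(u)=a(1+\|u\|_{L^\infty})^{\sigma}u$, with $a$ real and $(1-p)a^2>2|\alpha|K$.

\subsection{Statement of the main results}

Solutions are understood as in Definition \ref{defsol} below.

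\begin{theorem}\label{main}
Assume (H1), (H4) and (H5). For every $x\in H^s$, equation \eqref{NLS} has a global strong solution $u(\cdot\,;x)$, unique up to indistinguishability. Its paths belong almost surely to $C([0,\infty);H^s)$.
\end{theorem}

\begin{theorem}\label{inv}
Assume (H1), (H2), (H4) and (H5$'$). Then \eqref{NLS} has an invariant probability measure $\mu$ on $H^s$ with $\int\|x\|^p\,\mu(\df x)<\infty$.
\end{theorem}

\begin{theorem}\label{stab}
Assume (H1), (H4) and (H5$''$), and put $\lambda=p|B|$. For every $x\in H^s$ the solution $u=u(\cdot\,;x)$ has the following properties.
\begin{itemize}
\item[(i)] $\E\|u(t)\|^p\le e^{-\lambda t}\|x\|^p$ for all $t\ge0$.
\item[(ii)] For each $\bar\lambda\in(0,\lambda)$ there is an almost surely finite random time after which $\|u(t)\|^p\le e^{-\bar\lambda t}\|x\|^p$.
\item[(iii)] $\Prob(\sup_{t\ge0}\|u(t)\|>\varepsilon)\le\varepsilon^{-p}\|x\|^p$ for all $\varepsilon>0$.
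\end{itemize}
Moreover, $\delta_0$ is the only invariant probability measure.
\end{theorem}

\section{Existence and uniqueness of global strong solutions}\label{sec3}

In this section we assume (H1), (H4) and (H5). Thus $G$ and $\phi$ are Lipschitz, hence bounded, on the balls of $H^s$. We keep the solution class of \cite{BFMZ}, in which only weak continuity in $H^s$ is required.

\begin{definition}\label{defsol}
A strong solution of \eqref{NLS} is an adapted process $u$, whose paths are almost surely continuous in $L^2$ and weakly continuous in $H^s$, such that for every $t\ge0$, almost surely,
\begin{equation}\label{ito-form}
u(t)=x+\int_0^t\big[\im Au(\rho)+G(u(\rho))\big]\,\df\rho+\int_0^t\phi(u(\rho))\,\df W(\rho)\qquad\text{in }H^{-s-1}.
\end{equation}
\end{definition}

\subsection{The equation in the moving frame}

Let $\cC$ be the class of adapted processes with paths in $C([0,\infty);H^s)$. For a progressively measurable process $y$ with locally bounded paths in $H^s$, define $\Gamma y\in\cC$ by
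\begin{equation}\label{Gamma}
\Gamma y(t)=x+\int_0^tS(-\rho)\,G\big(S(\rho)y(\rho)\big)\,\df\rho+\int_0^tS(-\rho)\,\phi\big(S(\rho)y(\rho)\big)\,\df W(\rho).
\end{equation}

\begin{lemma}\label{frame}
A process $u$ is a strong solution if and only if $v(t)=S(-t)u(t)$ belongs to $\cC$ and satisfies $v=\Gamma v$.
\end{lemma}

\begin{proof}
In either case $u$ is adapted, continuous in $L^2$ and weakly continuous in $H^s$. So its paths are locally bounded in $H^s$, and it is progressively measurable in $H^s$, being the limit of its Fourier sums. Hence $\Gamma v$ is defined. The $k$-th Fourier coefficients of \eqref{ito-form} and of $v=\Gamma v$ are the scalar equations
\begin{align*}
\df\widehat u(k)&=\im|k|^2\widehat u(k)\,\df t+\widehat{G(u)}(k)\,\df t+\widehat{\phi(u)}(k)\,\df W,\\
\df\big(e^{-\im t|k|^2}\widehat u(k)\big)&=e^{-\im t|k|^2}\big[\widehat{G(u)}(k)\,\df t+\widehat{\phi(u)}(k)\,\df W\big],
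\end{align*}
with initial value $\widehat x(k)$. They are equivalent by the product rule. As there are countably many of them and all terms are continuous in $t$, \eqref{ito-form} is equivalent to $v=\Gamma v$. The latter identity forces $v\in\cC$.
\end{proof}

\subsection{The truncated equation}

For each integer $R\ge1$ fix a \emph{cut-off} $\pi_R$, that is, a Lipschitz map $H^s\to H^s$ with bounded range such that $\pi_Ru=u$ for $\|u\|\le R$. The radial projection onto the ball will do in this section. The maps $G\circ\pi_R$ and $\phi\circ\pi_R$ are bounded, say by $M$, and globally Lipschitz, say with constant $L$. Define $\Gamma_R$ by \eqref{Gamma} with these maps in place of $G$ and $\phi$.

\begin{proposition}\label{picard}
Let $y^0=x$ and $y^{m+1}=\Gamma_Ry^m$. For every $T$, the sequence $y^m$ converges in $L^2(\Omega;C([0,T];H^s))$, uniformly in $x\in H^s$, to a process $v_R\in\cC$ with $v_R=\Gamma_Rv_R$. If $\tau$ is a stopping time and $y\in\cC$ satisfies $y=\Gamma_Ry$ on $[0,\tau]$, then $y=v_R$ on $[0,\tau]$.
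\end{proposition}

\begin{proof}
Let $y,z\in\cC$ and $t\le T$. The Cauchy--Schwarz and Doob inequalities and the It\^o isometry give
\begin{gather}
\E\sup_{[0,T]}\|\Gamma_Ry-x\|^2\le c_0:=2M^2T(T+4),\label{bdd}\\
\E\sup_{[0,t\wedge\tau]}\|\Gamma_Ry-\Gamma_Rz\|^2\le c\int_0^t\E\sup_{[0,\rho\wedge\tau]}\|y-z\|^2\,\df\rho,\qquad c:=2L^2(T+4).\label{lip}
\end{gather}
Taking $\tau=\infty$, we get by induction $\E\sup_{[0,T]}\|y^{m+1}-y^m\|^2\le c_0(cT)^m/m!$. These bounds do not depend on $x$ and their square roots are summable. So $y^m$ converges as claimed, and the limit is a fixed point by \eqref{lip}. For the last assertion, take $z=v_R$ in \eqref{lip}, whose left side is finite by \eqref{bdd}, and apply Gronwall's lemma.
\end{proof}

For $y\in\cC$ put $\tau_R(y)=\inf\{t\ge0:\|y(t)\|\ge R\}$, and write $\tau_R=\tau_R(v_R)$. The cut-off is inactive before $\tau_R(y)$, so $\Gamma y=\Gamma_Ry$ on $[0,\tau_R(y)]$. In particular, $v_R=\Gamma v_R$ on $[0,\tau_R]$. By Proposition \ref{picard} and the continuity of paths, for every $y\in\cC$,
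\begin{equation}\label{local}
y=\Gamma y\ \text{ on }[0,\tau_R(y)]\quad\Longrightarrow\quad \tau_R(y)=\tau_R\ \text{ and }\ y=v_R\ \text{ on }[0,\tau_R].
\end{equation}

\subsection{The Lyapunov estimate}

We treat two cases at once. For Theorem \ref{main}, take $p=0$ and $\kappa=0$. For Theorem \ref{inv}, take $p$ from (H5$'$) and $\kappa=2|B|$. Define $\ell$ by $\ell(0)=0$ and
\[
\ell'(\xi)=1+(1-\tfrac p2)(1-\xi)\quad\text{for }\xi\le1,\qquad\quad \ell'(\xi)=\xi^{\frac p2-1}\quad\text{for }\xi\ge1 .
\]
This function is $C^2$, increasing and unbounded. Put $V(u)=\ell(\|u\|^2)$ and $u_R(t)=S(t)v_R(t)$.

\begin{proposition}\label{lyap}
There is a constant $C\ge0$, independent of $x$, $R$ and $t$, such that
\begin{equation}\label{key}
\ell(R^2)\,\Prob(\tau_R\le t)+\kappa\,\E\int_0^{t\wedge\tau_R}\|u_R(\rho)\|^p\,\df\rho\le V(x)+Ct .
\end{equation}
\end{proposition}

\begin{proof}
Write $u=u_R$. The process $v_R$ is an It\^o process in $H^s$, so the ordinary It\^o formula \cite[Chapter 4]{DPZ} applies to $\|v_R\|^2=\|u\|^2$. Since $S(t)$ is unitary, on $[0,\tau_R]$ it reads
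\begin{equation}\label{norm}
\df\|u\|^2=\big[2\Re(u,G(u))+\|\phi(u)\|^2\big]\,\df t+2\Re(u,\phi(u))\,\df W .
\end{equation}
Hence, on this interval, $V(u)$ is the sum of a martingale and of the time integral of
\[
\cL V(u):=\ell'(\|u\|^2)\big[2\Re(u,G(u))+\|\phi(u)\|^2\big]+2\ell''(\|u\|^2)\,[\Re(u,\phi(u))]^2 .
\]
The martingale is a true one, because its integrand is bounded before $\tau_R$.

For $\|u\|\ge r$ we have $\ell'(\|u\|^2)=\|u\|^{p-2}$ and $2\ell''(\|u\|^2)=-(2-p)\|u\|^{p-4}$. So \eqref{K} gives
\[
\cL V(u)\le2\|u\|^p\Lambda_p(u)\le2B\|u\|^p .
\]
On the ball $\|u\|\le r$ the function $\cL V$ is bounded. In both cases, therefore, $\cL V(u)\le C-\kappa\|u\|^p$ on all of $H^s$, for some $C\ge0$. Taking expectations,
\[
\E V(u(t\wedge\tau_R))+\kappa\,\E\int_0^{t\wedge\tau_R}\|u(\rho)\|^p\,\df\rho\le V(x)+Ct .
\]
Finally $V\ge0$, and $V(u(t\wedge\tau_R))\ge\ell(R^2)$ on $\{\tau_R\le t\}$.
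\end{proof}

\subsection{Global existence and pathwise uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
If $R'>R$, then \eqref{local} applies to $y=v_{R'}$. It shows that $\tau_R\le\tau_{R'}$ and that $v_{R'}=v_R$ on $[0,\tau_R]$. By \eqref{key}, $\Prob(\tau_R\le t)\to0$ for every $t$, so $\tau_R\uparrow\infty$ almost surely. Setting $v=v_R$ on $[0,\tau_R]$ thus defines $v\in\cC$ with $v=\Gamma v$. By Lemma \ref{frame}, $u(t)=S(t)v(t)$ is a strong solution, and it is continuous in $H^s$.

If $\tilde u$ is any strong solution, then by Lemma \ref{frame} the process $y(t)=S(-t)\tilde u(t)$ belongs to $\cC$ and satisfies $y=\Gamma y$. By \eqref{local}, $y=v$ on every $[0,\tau_R]$. Hence $\tilde u=u$.
\end{proof}

\section{Ergodic results}\label{sec4}

For bounded Borel $g:H^s\to\mathbb R$, put
\[
P_tg(x)=\E g(u(t;x)),\qquad P^R_tg(x)=\E g(u_R(t;x)).
\]
A Borel probability measure $\mu$ on $H^s$ is \emph{invariant} if $\int P_tg\,\df\mu=\int g\,\df\mu$ for all such $g$ and all $t\ge0$. By uniqueness, $P_t$ does not depend on the choice of the cut-offs. Since $u=u_R$ on $[0,\tau_R]$, estimate \eqref{key} gives
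\begin{equation}\label{approx}
|P_tg(x)-P_t^Rg(x)|\le2\sup|g|\;\frac{V(x)+Ct}{\ell(R^2)} .
\end{equation}

Applying $S(t)$ to $v_R=\Gamma_Rv_R$ shows that $u_R$ is the mild solution of
\[
\df u=[\im Au+G(\pi_Ru)]\,\df t+\phi(\pi_Ru)\,\df W.
\]
Mild solutions of autonomous equations with globally Lipschitz coefficients are time-homogeneous Markov processes \cite[Section 9.2]{DPZ}. Thus $P_t^Rg$ is Borel and $P^R_{t+t'}g(x)=\E[(P^R_{t'}g)(u_R(t;x))]$. Almost surely, $u_R(t;x)=u(t;x)$ for large $R$. Letting $R\to\infty$, we see from \eqref{approx} and dominated convergence that $P_tg$ is Borel and that $P_{t+t'}=P_tP_{t'}$.

\subsection{A cut-off that is continuous in $L^2$}

In this subsection and the next we assume (H1), (H2), (H4) and (H5$'$).

Let $\cX$ be the set $H^s$ \emph{equipped with the $L^2$ distance}. Closed balls of $H^s$ are compact in $\cX$. Consequently $\|\cdot\|$ is lower semicontinuous on $\cX$, and $\cX$ has the same Borel sets as the separable space $H^s$. We also use the following elementary fact: a bounded sequence in $H^s$ whose Fourier coefficients converge is convergent in $H^q$ for every $q<s$.

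The radial projection is not continuous on $\cX$, since it lets high frequencies shrink the low ones. We therefore damp each mode according to the size of the modes below it. Put
\[
N_k(x)=\Big(\sum_{|j|\le|k|}\langle j\rangle^{2s}|\widehat x(j)|^2\Big)^{1/2},\qquad \theta(\xi)=\min\{1,(R+1-\xi)^+\},
\]
and from now on define $\pi_R$ by
\begin{equation}\label{cutoff}
\widehat{\pi_Rx}(k)=\theta(N_k(x))\,\widehat x(k).
\end{equation}

\begin{lemma}\label{cut}
The map $\pi_R$ is a cut-off, and $G\circ\pi_R$ and $\phi\circ\pi_R$ are continuous from $\cX$ to $\cX$.
\end{lemma}

\begin{proof}
Clearly $\pi_Rx=x$ if $\|x\|\le R$. Let $I(x)=\{k:N_k(x)<R+1\}$; outside this set, $\theta(N_k(x))=0$. We have
\begin{equation}\label{I}
\sum_{k\in I(x)}\langle k\rangle^{2s}|\widehat x(k)|^2\le(R+1)^2 .
\end{equation}
Indeed, the sum over a finite subset of $I(x)$ is at most $N_k(x)^2$, where $k$ is an element of that subset of largest modulus. In particular $\|\pi_Rx\|\le R+1$.

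Given $x,z\in H^s$ and $k$, put $a=\theta(N_k(x))$ and $b=\theta(N_k(z))$. Then $|a-b|\le\|x-z\|$. If $a\ge b$, write
\[
a\,\widehat x(k)-b\,\widehat z(k)=b\,\big(\widehat x(k)-\widehat z(k)\big)+(a-b)\,\widehat x(k),
\]
and note that the last term vanishes unless $k\in I(x)$. If $a<b$, exchange the roles of $x$ and $z$. In both cases
\[
|a\,\widehat x(k)-b\,\widehat z(k)|\le|\widehat x(k)-\widehat z(k)|+\|x-z\|\,\big(\mathbf 1_{I(x)}(k)|\widehat x(k)|+\mathbf 1_{I(z)}(k)|\widehat z(k)|\big).
\]
By \eqref{I}, $\|\pi_Rx-\pi_Rz\|\le(2R+3)\|x-z\|$. So $\pi_R$ is a cut-off.

Let $x_n\to x$ in $\cX$. Each coefficient in \eqref{cutoff} is a continuous function of finitely many coefficients of $x$, and $\pi_R$ has bounded range. Hence $\pi_Rx_n\to\pi_Rx$ in $H^{s'}$. By Lemma \ref{lemF} and (H2), $G(\pi_Rx_n)\to G(\pi_Rx)$ and $\phi(\pi_Rx_n)\to\phi(\pi_Rx)$ in $H^{-s-1}$. Both sequences are bounded in $H^s$, so they also converge in $L^2$.
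\end{proof}

\begin{proposition}\label{feller}
For all $R$ and $t$, the operator $P_t^R$ maps $C_b(\cX)$ into itself.
\end{proposition}

\begin{proof}
Let $x_n\to x$ in $\cX$. We claim that the iterates of Proposition \ref{picard} satisfy
\[
\E\|y^m(t;x_n)-y^m(t;x)\|_0^2\to0\qquad\text{for all }m\text{ and }t.
\]
This is clear for $m=0$. Suppose it holds for $m$. By Lemma \ref{cut}, at each fixed time the two integrands in $\Gamma_Ry^m(\cdot\,;x_n)$ converge in probability, in the norm $\|\cdot\|_0$, to those in $\Gamma_Ry^m(\cdot\,;x)$. They are bounded by $M$. Dominated convergence and the It\^o isometry in $L^2$ give the claim for $m+1$.

Since $y^m\to v_R$ uniformly in the initial datum, the claim holds for $v_R$, hence for $u_R$. Thus $u_R(t;x_n)\to u_R(t;x)$ in probability in $\cX$, and $P_t^Rg(x_n)\to P_t^Rg(x)$ for $g\in C_b(\cX)$.
\end{proof}

\subsection{Existence of invariant measures}

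\begin{proof}[Proof of Theorem \ref{inv}]
Let $\nu_n=\frac1n\int_0^n\operatorname{Law}(u(\rho;0))\,\df\rho$. Taking $x=0$ and $R\to\infty$ in \eqref{key}, we obtain
\[
\int\|x\|^p\,\nu_n(\df x)\le C/\kappa .
\]
So $(\nu_n)$ is tight on $\cX$. A tight sequence of probability measures on a metric space has a weakly convergent subsequence \cite[Theorem 5.1]{Bil}. Pass to such a subsequence and call its limit $\mu$. By lower semicontinuity, $\mu$ satisfies the same moment bound.

Fix $g\in C_b(\cX)$ and $t\ge0$. Since $V(x)\le\frac32+\frac2p\|x\|^p$, the moment bound and \eqref{approx} show that
\[
\int|P_tg-P_t^Rg|\,\df\nu\to0\quad\text{as }R\to\infty,\qquad\text{uniformly in }\nu\in\{\mu,\nu_1,\nu_2,\dots\}.
\]
For fixed $R$, Proposition \ref{feller} gives $\int P^R_tg\,\df\nu_n\to\int P^R_tg\,\df\mu$. Therefore $\int P_tg\,\df\nu_n\to\int P_tg\,\df\mu$. On the other hand, by the semigroup property,
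\[
\Big|\int(P_tg-g)\,\df\nu_n\Big|=\frac1n\Big|\int_n^{n+t}P_\rho g(0)\,\df\rho-\int_0^tP_\rho g(0)\,\df\rho\Big|\le\frac{2t\sup|g|}{n}.
\]
Hence $\int P_tg\,\df\mu=\int g\,\df\mu$. As $C_b(\cX)$ determines Borel probability measures on $\cX$, this identity extends to all bounded Borel $g$.
\end{proof}

\subsection{Uniqueness of the invariant measure and stability of the zero solution}

\begin{proof}[Proof of Theorem \ref{stab}]
We have $\phi(0)=0$, and $f(u)=(\phi(u),u)/\|u\|^2$ for $u\ne0$. By (H4), $f$ is therefore Borel and bounded on balls. Put
\[
\beta=\frac{\Re(u,G(u))}{\|u\|^2}+\frac12|f(u)|^2,\qquad\gamma=\Re f(u),
\]
where the quotient is $0$ when $u=0$. These processes are progressively measurable, with locally bounded paths. By \eqref{K} and (H5$''$), $\beta-\frac{2-p}2\gamma^2\le B$.

Identity \eqref{norm} holds for all times, because $\tau_R\uparrow\infty$. It is now the linear equation
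\[
\df\|u\|^2=2\|u\|^2(\beta\,\df t+\gamma\,\df W),
\]
whose unique solution is $\|u(t)\|^2=\|x\|^2\exp\big(2\int_0^t\gamma\,\df W+2\int_0^t(\beta-\gamma^2)\,\df\rho\big)$. Raising this to the power $p/2$, we find
\begin{equation}\label{exp}
\|u(t)\|^p=\|x\|^p\,Z(t)\exp\Big(p\int_0^t\big(\beta-\tfrac{2-p}2\gamma^2\big)\,\df\rho\Big)\le e^{-\lambda t}\|x\|^pZ(t),
\end{equation}
where
\[
Z(t)=\exp\Big(p\int_0^t\gamma\,\df W-\frac{p^2}2\int_0^t\gamma^2\,\df\rho\Big).
\]
The process $Z$ is a positive local martingale starting at $1$, hence a supermartingale. So $\E Z(t)\le1$, and $Z^*=\sup_tZ(t)$ satisfies $\Prob(Z^*\ge a)\le1/a$ for $a>0$. With \eqref{exp} this proves (i) and (iii). It also proves (ii), with the random time $(\lambda-\bar\lambda)^{-1}\log Z^*$.

Since $u(\cdot\,;0)=0$, the measure $\delta_0$ is invariant. If $\mu$ is invariant and $g\in C_b(H^s)$, then (ii) and dominated convergence give $\int g\,\df\mu=\int P_tg\,\df\mu\to g(0)$ as $t\to\infty$. Hence $\mu=\delta_0$.
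\end{proof}

\begin{remark}
The torus enters only through the product estimate \eqref{Moser}, the Sobolev embedding, and an orthonormal basis of eigenfunctions of $A$ whose eigenvalues tend to infinity. All three are available on a compact Riemannian manifold without boundary. Replacing $e_k$ and $|k|^2$ by the eigenfunctions and eigenvalues of the Laplace--Beltrami operator, the same proofs give the extension stated in \cite[Appendix C]{BFMZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMR}
J.~A.~D. Appleby, X.~Mao and A.~Rodkina.
Stabilization and destabilization of nonlinear differential equations by noise.
\emph{IEEE Trans. Automat. Control} 53 (2008), 683--691.

\bibitem{BMX}
M.~Bagnara, M.~Maurelli and F.~Xu.
No blow-up by nonlinear It\^o noise for the Euler equations.
arXiv:2305.09852.

\bibitem{BOZ}
\'A.~B\'enyi, T.~Oh and T.~Zhao.
Fractional Leibniz rule on the torus.
arXiv:2311.07998.

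\bibitem{Bil}
P.~Billingsley.
\emph{Convergence of Probability Measures}, second edition. Wiley, 1999.

\bibitem{dBD}
A.~de~Bouard and A.~Debussche.
A stochastic nonlinear Schr\"odinger equation with multiplicative noise.
\emph{Comm. Math. Phys.} 205 (1999), 161--181.

\bibitem{BFMZ}
Z.~Brze\'zniak, B.~Ferrario, M.~Maurelli and M.~Zanella.
Global well posedness and ergodic results in regular Sobolev spaces for the nonlinear Schr\"odinger equation with multiplicative noise and arbitrary power of the nonlinearity.
\emph{Discrete Contin. Dyn. Syst.} 45 (2025). We refer to the version arXiv:2406.19214.

\bibitem{BFZ24}
Z.~Brze\'zniak, B.~Ferrario and M.~Zanella.
Invariant measures for a stochastic nonlinear and damped 2D Schr\"odinger equation.
\emph{Nonlinearity} 37 (2024), 015001.

\bibitem{BFZ26}
Z.~Brze\'zniak, B.~Ferrario and M.~Zanella.
Existence of ergodic invariant measures for 3D Navier--Stokes equations with superlinear noise.
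arXiv:2610.13266.

\bibitem{BMS}
Z.~Brze\'zniak, B.~Maslowski and J.~Seidler.
Stochastic nonlinear beam equations.
\emph{Probab. Theory Related Fields} 132 (2005), 119--149.

\bibitem{BZZ}
Z.~Brze\'zniak, S.~Zhang and G.~Zhou.
Global existence and stability of 3D stochastic NSEs in bounded and unbounded domains driven by a special multiplicative Wiener process.
arXiv:2609.08284.

\bibitem{Caz}
T.~Cazenave.
\emph{Semilinear Schr\"odinger Equations}. American Mathematical Society, 2003.

\bibitem{DPZ}
G.~Da~Prato and J.~Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}, second edition. Cambridge University Press, 2014.

\bibitem{FTT}
D.~Filipovi\'c, S.~Tappe and J.~Teichmann.
Jump-diffusions in Hilbert spaces: existence, stability and numerics.
\emph{Stochastics} 82 (2010), 475--520.

\bibitem{Kha}
R.~Khasminskii.
\emph{Stochastic Stability of Differential Equations}, second edition. Springer, 2012.

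\bibitem{KL}
S.~K. Kim and H.~J. Lee.
Simultaneously continuous retraction and Bishop--Phelps--Bollob\'as type theorem.
arXiv:1308.1638.

\bibitem{MS}
B.~Maslowski and J.~Seidler.
On sequentially weakly Feller solutions to SPDE's.
\emph{Rend. Lincei Mat. Appl.} 10 (1999), 69--78.

\bibitem{OT}
T.~Ogawa and Y.~Tsutsumi.
Blow-up of solutions for the nonlinear Schr\"odinger equation with quartic potential and periodic boundary condition.
In \emph{Lecture Notes in Math.} 1450, Springer, 1990, 236--251.

\bibitem{TW}
H.~Tang and F.-Y. Wang.
A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise.
arXiv:2208.08312.

\end{thebibliography}
\end{document}
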